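\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\title{What is the Waring rank of a reflection arrangement?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a finite complex reflection group and let $f_W$ be its fundamental skew invariant, the equation of its reflection multi-arrangement. Teitler and Woo computed the Waring rank of $f_W$ when the largest degree of $W$ is a regular number, and bounded it in the other cases. We compute it for every $W$. The answer is $|W|/\rho$, where $\rho$ is the minimum, over the irreducible factors of $W$, of the largest regular number of the factor. We show that every shortest decomposition is a complete intersection and decide when it is unique. We also find the real rank for all real reflection groups, and the border rank for all but four of the exceptional groups.
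\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The \emph{Waring rank} $r(F)$ of a complex form $F$ of degree $N$ is the least number of $N$-th powers of linear forms whose span contains $F$. The study of this number goes back to Sylvester, but it is known exactly for few families. Among them are binary forms \cite{CS11}, monomials \cite{CCG12,BBT13}, and certain forms whose apolar ideal is a complete intersection \cite{RS11,BT16,CCCGW18}; see \cite{BCMS26,BS26} for recent work on the last class. Teitler and Woo \cite{TW15} studied a family of products of linear forms that contains both the monomials and the Vandermonde determinants.

\begin{question}
\label{q:main}
Let $W\subset GL(V)$ be a finite complex reflection group. For each reflection $s\in W$, choose an eigenvector $L_s\in V$ with eigenvalue different from $1$. What is the Waring rank of the fundamental skew invariant
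\[
f_W=\prod_s L_s\in\Sym V\,?
\]
\end{question}

Unused variables do not affect the rank, so we assume throughout that $W$ fixes no nonzero vector, and put $n=\dim V\geq1$. Let $d_1\leq\dots\leq d_n$ be the degrees of $W$. A vector is \emph{regular} if it lies on no reflecting hyperplane. Following Springer \cite{Spr74}, a positive integer $m$ is a \emph{regular number} if $e^{2\pi i/m}v\in Wv$ for some regular vector $v$. Teitler and Woo proved that
\begin{equation}
\label{eq:TW}
\frac{|W|}{d_n}\leq r(f_W)\leq\frac{|W|}{D},
\end{equation}
where $D$ is the largest regular number. This answers Question \ref{q:main} when $d_n$ is regular. It leaves out $G_{15}$, most of the groups $G(de,e,n)$ with $d,e,n\geq2$, and every reducible group whose factors do not all have the same largest degree. The next two examples show how wide the gap can be.

\begin{example}
If $W$ is a product of cyclic groups of orders $d_1\leq\dots\leq d_n$, then $f_W$ is the monomial $x_1^{d_1-1}\cdots x_n^{d_n-1}$. Its rank is $|W|/d_1$ by a theorem of Carlini, Catalisano and Geramita \cite{CCG12}. For $x^2y^3z^4$, the bounds in \eqref{eq:TW} are $12$ and $60$, and the rank is $20$.
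\end{example}

\begin{example}
\label{ex:specht}
If $W=S_{m_1}\times\dots\times S_{m_s}$ with $2\leq m_1\leq\dots\leq m_s$, then $f_W$ is a Specht polynomial, that is, a product of Vandermonde determinants in separate variables. For $S_4\times S_6$ we have $d_n=6$ and $D=3$, so the bounds in \eqref{eq:TW} are $2880$ and $5760$. We will see that the rank is $4320$.
\end{example}

We say that a finite set $X\subset\PP(V)$ \emph{computes the rank} of $F\in\Sym^NV$ if $|X|=r(F)$ and $F$ lies in the span of the powers $v^N$ with $[v]\in X$. Our main theorem answers Question \ref{q:main} for every group.

\begin{theorem}
\label{thm:main}
Let $W=W_1\times\dots\times W_s$ be a finite complex reflection group with irreducible factors $W_i$. Let $\rho_i$ be the largest regular number of $W_i$, and let $\rho=\min_i\rho_i$. Then
\[
r(f_W)=\frac{|W|}{\rho}.
\]
The number $\rho$ is a degree of $W$, and every set computing the rank is a complete intersection whose degrees are the other $n-1$ degrees of $W$. There is exactly one such set if all of these degrees are smaller than $\rho$, and there are infinitely many otherwise.
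\end{theorem}

For a real reflection group, $\rho$ is the smallest Coxeter number of a factor. Thus the Specht polynomial of Example \ref{ex:specht} has rank $(m_1-1)!\,m_2!\cdots m_s!$. For $G(de,e,n)$ with $d\geq2$, the rank is $(de)^{n-1}(n-1)!$.

The upper bound in Theorem \ref{thm:main} comes from an explicit identity, which assembles orbits of the factors $W_i$ into a decomposition of $f_W$. For the lower bound, we view a decomposition as a curve in $V$, namely a union of lines, and intersect it with a hypersurface. This is the method of Ranestad and Schreyer \cite{RS11}, and on its own it gives the left side of \eqref{eq:TW}. A hypersurface of the smaller degree $\rho$ may be forced to contain components of the curve, so we must show that these components can be discarded at no cost. There are two cases. If the largest degree of a factor attaining $\rho$ is regular, we use a new lower bound for products of forms in separate variables, Theorem \ref{thm:product}. Otherwise a basic invariant of degree $\rho$ has a repeated factor, and a known colon ideal argument applies. The same proof gives the rank of any product of binary forms in separate variables (Corollary \ref{cor:binary}).

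We also treat two other notions of rank. The \emph{real rank} $r_\RR$ is defined by allowing only real linear forms and real coefficients.

\begin{proposition}
\label{prop:real}
If $W$ is a finite real reflection group, then $r_\RR(f_W)=|W|/2$.
\end{proposition}

The \emph{border rank} $\underline r(F)$ is the least $r$ such that $F$ is a limit of forms of rank at most $r$. Teitler and Woo showed that $f_W$ has smoothable rank $|W|/d_n$, so that $\underline r(f_W)\leq|W|/d_n$, and they left the border rank undetermined. Here our answer is only partial. For $1\leq i\leq n-1$, put $z_i=d_{n-1}+d_{n-2}+\dots+d_{n-i}$.

\begin{proposition}
\label{prop:border}
If $z_i+z_{n-i}\leq d_1+\dots+d_n$ for $1\leq i\leq n-1$, then $\underline r(f_W)=|W|/d_n$.

This applies to all groups with $n\leq3$, to all irreducible real groups with $n=4$, and to all exceptional groups other than $G_{34}$, $E_6$, $E_7$ and $E_8$.
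\end{proposition}

The case $n=2$ is classical, and border ranks of ternary forms with complete intersection apolar ideal were treated by Ma\'ndziuk and Ventura \cite{MV23}. The hypothesis fails for $S_m$ with $m\geq6$, and we do not determine the border rank for these groups.

\section{Proof of Propositions \ref{prop:real} and \ref{prop:border}}
\label{sec:props}

We first fix notation and recall the results that we use. Let $T=\Sym V^*$ be the ring of polynomial functions on $V$. It acts on $\Sym V$ by differentiation, which we denote by $\circ$. For $v\in V$, write $v^{[k]}=v^k/k!$ if $k\geq0$ and $v^{[k]}=0$ if $k<0$. Then
\[
g\circ v^{[k]}=g(v)\,v^{[k-e]}\qquad\text{for } g\in T_e.
\]
The \emph{apolar ideal} of $F\in\Sym^NV$ is $F^\perp=\{g\in T:g\circ F=0\}$, and its \emph{apolar length} is $\ell(F)=\dim T/F^\perp$. If $F$ and $G$ are nonzero forms in separate variables, then $(FG)^\perp$ is generated by the apolar ideals of $F$ and $G$, each taken in its own variables. In particular, $\ell(FG)=\ell(F)\ell(G)$.

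A finite subscheme $X\subset\PP(V)$ with saturated ideal $I_X$ is \emph{apolar} to $F$ if $I_X\subset F^\perp$, or equivalently if $(I_X)_N$ annihilates $F$. By the Apolarity Lemma \cite[Lemma 1.15]{IK99}, a finite set $X$ is apolar to $F$ if and only if $F$ lies in the span of the $v^N$ with $[v]\in X$.

We need the following facts about reflection groups. The first three are classical; see \cite{Ste64,LT09}. The fourth is proved in \cite[Section 2]{TW15}.
\begin{enumerate}
\item[(R1)] The ideal $f_W^\perp$ is generated by basic invariants $g_1,\dots,g_n\in T^W$. These form a regular sequence of degrees $d_1,\dots,d_n$. We have $\ell(f_W)=d_1\cdots d_n=|W|$, and $f_W$ has degree $N=\sum_i(d_i-1)$.
\item[(R2)] If $P\in\Sym V$ satisfies $wP=\det(w)^{-1}P$ for all $w\in W$, then $f_W$ divides $P$.
\item[(R3)] A regular vector has trivial stabilizer.
\item[(R4)] If $v$ is regular, then $\sum_{w\in W}\det(w)(wv)^N$ is a nonzero multiple of $f_W$.
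\end{enumerate}

The following form of B\'ezout's theorem underlies the bound of \cite{RS11}.

\begin{lemma}
\label{lem:bezout}
Let $X\subset\PP(V)$ be a finite scheme, and let $t\in T$ be a form of degree $e\geq1$ that vanishes at no point of $X$. Then
\[
\dim T/(I_X+(t))=e\deg X.
\]
If moreover $X$ is apolar to $F$ and $t\in F^\perp$, then $\ell(F)\leq e\deg X$, with equality if and only if $F^\perp=I_X+(t)$.
\end{lemma}
\begin{proof}
Let $h$ be the Hilbert function of $T/I_X$. Since $t$ is a nonzerodivisor on this ring, the quotient by $t$ has Hilbert function $h(k)-h(k-e)$. We sum over $k$ and use that $h(k)=\deg X$ for large $k$. The second claim follows from the inclusion $I_X+(t)\subset F^\perp$.
\end{proof}

The next lemma is the construction of Teitler and Woo, together with one extra property that will let us multiply decompositions.

\begin{definition}
Let $Y\subset V$ be a finite set of nonzero vectors. An expression $F=\sum_{v\in Y}c_vv^{[N]}$ is a \emph{decomposition of period $m$} if
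\[
\sum_{v\in Y}c_vv^{[N-km]}=0\qquad\text{for all integers }k\geq1.
\]
\end{definition}

\begin{lemma}
\label{lem:orbit}
Let $v$ be regular, let $\zeta=e^{2\pi i/m}$, and suppose that $cv=\zeta v$ with $c\in W$. Let $R$ be a set of representatives for $W/\langle c\rangle$. Then $|R|=|W|/m$, and
\[
\sum_{w\in R}\det(w)(wv)^{[N]}
\]
is a decomposition of period $m$ of a nonzero multiple of $f_W$.
\end{lemma}
\begin{proof}
By (R3), the element $c$ has order $m$. For $j\geq0$, we have
\[
E_j:=\sum_{w\in W}\det(w)(wv)^{[j]}
=\Bigl(\sum_{a=0}^{m-1}\bigl(\det(c)\zeta^j\bigr)^a\Bigr)\sum_{w\in R}\det(w)(wv)^{[j]}.
\]
The factor in parentheses is $0$ or $m$, and it depends only on $j$ modulo $m$. By (R4), $E_N$ is a nonzero multiple of $f_W$, so the factor equals $m$ whenever $j\equiv N\pmod m$. By (R2), we have $E_j=0$ for $j<N$. The lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:real}]
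Let $q$ be a positive definite $W$-invariant quadratic form. It belongs to $f_W^\perp$ by (R1), and it vanishes at no real point of $\PP(V)$. By Lemma \ref{lem:bezout}, every apolar set $X$ of real points satisfies $2|X|\geq|W|$.

For the reverse inequality, let $v_0$ lie in an open chamber, and let $w_0\in W$ be the involution that carries this chamber to its negative. Then $v=v_0-w_0v_0$ lies in the same chamber as $v_0$, so it is regular, and $w_0v=-v$. Lemma \ref{lem:orbit} with $m=2$ gives a real decomposition with $|W|/2$ terms.
\end{proof}

For the border rank we use the vector bundle method of Landsberg and Ottaviani \cite{LO13}, which Oeding \cite{Oed16} applied to monomials in the form of Young flattenings.

\begin{proof}[Proof of Proposition \ref{prop:border}]
We may assume $n\geq2$, and only the lower bound needs proof. Put $\Sigma=d_1+\dots+d_n=N+n$, and set $z_0=-\infty$ and $z_n=\infty$. Since $z_1<\dots<z_{n-1}$, a theorem of Eisenbud and Schreyer \cite[Theorem 6.1]{ES09} provides a nonzero vector bundle $\cE$ on $\PP(V)$ such that
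\begin{equation}
\label{eq:supernatural}
H^i(\cE(-t))\neq0\quad\Longleftrightarrow\quad z_i<t<z_{i+1}.
\end{equation}
Let $\cE'=\cE^\vee(N)$. Each $F\in\Sym^NV$ defines a bilinear form
\[
B_F\colon H^0(\cE)\times H^0(\cE')\longrightarrow T_N\xrightarrow{\ \circ F\ }\CC.
\]
It depends linearly on $F$. If $F=v^N$, then it factors through the fibers at $[v]$, so its rank is at most $\rk\cE$. Hence $\rk B_F\leq\underline r(F)\rk\cE$ for all $F$.

Let $Z$ be the scheme defined by $g_1,\dots,g_{n-1}$. It is apolar to $f_W$ and has degree $|W|/d_n$. Lemma \ref{lem:bezout} with $t=g_n$ shows that no proper subscheme of $Z$ is apolar to $f_W$. So the functional on $T_N$ given by $f_W$ is induced by a functional on $H^0(\cO_Z(N))$ whose kernel contains no nonzero $\cO_Z$-submodule. After trivializing the bundles on $Z$, we see that the resulting pairing between $H^0(\cE|_Z)$ and $H^0(\cE'|_Z)$ is perfect. It therefore suffices to prove that $H^0(\cF)\to H^0(\cF|_Z)$ is surjective for $\cF=\cE$ and $\cF=\cE'$, since then $\rk B_{f_W}=\deg Z\cdot\rk\cE$.

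By the Koszul resolution of $\cO_Z$, this map is surjective provided that $H^i(\cF(-t))=0$ whenever $1\leq i\leq n-1$ and $t$ is a sum of $i$ of the numbers $d_1,\dots,d_{n-1}$. Any such $t$ is at most $z_i$, so the vanishing for $\cE$ follows from \eqref{eq:supernatural}. By Serre duality, $H^i(\cE'(-t))$ is dual to $H^{n-1-i}(\cE(t-\Sigma))$. This vanishes by \eqref{eq:supernatural}, because $\Sigma-t\geq\Sigma-z_i\geq z_{n-i}$.

It remains to check the listed groups. The hypothesis always holds for $i=1$ and $i=n-1$, which covers $n\leq3$. For $n=4$ it reads $d_2+d_3\leq d_1+d_4$. This is an equality for the irreducible real groups, and it holds for $G_{29}$, $G_{31}$ and $G_{32}$, whose degrees are $(4,8,12,20)$, $(8,12,20,24)$ and $(12,18,24,30)$. For $n=5$ it reads $d_3+d_4\leq d_1+d_5$, which holds for the degrees $(4,6,10,12,18)$ of $G_{33}$.
\end{proof}

\section{A lower bound via degeneration}
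\label{sec:product}

Lemma \ref{lem:bezout} requires a form $t$ that vanishes nowhere on the apolar set. For a product $FG$ we wish to take $t$ from the apolar ideal of $F$ alone. Such a form vanishes on the whole linear space spanned by the variables of $G$. We now show that points of this linear space do not help.

\begin{theorem}
\label{thm:product}
Let $V=U\oplus U'$, and let $F\in\Sym^pU$ and $G\in\Sym^qU'$ be nonzero, with $p\geq1$. Suppose that the forms of degree $\delta$ in $F^\perp\subset\Sym U^*$ have no common zero in $\PP(U)$. Then every finite set apolar to $FG$ has at least $\ell(F)\ell(G)/\delta$ points outside $\PP(U')$. In particular,
\[
r(FG)\geq\frac{\ell(F)\,\ell(G)}{\delta}.
\]
\end{theorem}

For $G=1$ this is the bound of \cite{RS11}. For $F=x^p$ it is the bound $r(x^pG)\geq\ell(G)$, which appears in \cite{BT16} and, for monomials, in \cite{CCG12}.

\begin{proof}
Let $X$ be a finite set apolar to $FG$, and put $X'=X\smallsetminus\PP(U')$. Write $FG$ as a combination of powers of points of $X$, and move the terms coming from $\PP(U')$ to the other side. This shows that $X'$ is apolar to
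\[
\Phi=FG+H
\]
for some $H\in\Sym^{p+q}U'$.

Every point of $X'$ has nonzero component in $U$. Hence a general form $t\in(F^\perp)_\delta$, regarded as an element of $T$, vanishes at no point of $X'$. It has positive degree and differentiates only the variables of $U$, so it annihilates both $FG$ and $H$. Lemma \ref{lem:bezout} now gives
\[
\ell(\Phi)\leq\delta\,|X'|.
\]

We claim that $\ell(\Phi)\geq\ell(FG)$. For $a\in\CC^*$, the automorphism of $V$ that scales $U$ by $a$ and fixes $U'$ carries $\Phi$ to $a^p(FG+a^{-p}H)$. Since $p\geq1$, it follows that $\ell(FG+\varepsilon H)=\ell(\Phi)$ for every $\varepsilon\neq0$. The apolar length of a form $\Psi$ is the sum over $k$ of the ranks of the maps $g\mapsto g\circ\Psi$ on $T_k$, so it is lower semicontinuous in $\Psi$. Letting $\varepsilon\to0$ proves the claim. Thus $\delta|X'|\geq\ell(FG)=\ell(F)\ell(G)$.
\end{proof}

\section{Lemmas concerning decompositions}
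\label{sec:lemmas}

In this section we prove the upper bound in Theorem \ref{thm:main}, and two lemmas about the ideals of apolar sets. The construction below extends the decomposition of a monomial by roots of unity \cite{BBT13}. The new feature is that the scale of each later factor depends on the point chosen in the first factor.

\begin{lemma}
\label{lem:multiply}
Let $V=V_1\oplus\dots\oplus V_s$. For each $i$, let
\[
F_i=\sum_{v\in Y_i}c_vv^{[N_i]},\qquad Y_i\subset V_i,
\]
be a decomposition of period $m_i$, and suppose that $m_1\leq m_i$ for all $i$. Then
\[
r(F_1\cdots F_s)\leq|Y_1|\prod_{i=2}^sm_i|Y_i|.
\]
\end{lemma}
\begin{proof}
Let $N=\sum_iN_i$, and choose $\lambda\in V_1^*$ that vanishes at no element of $Y_1$. We claim that
\begin{equation}
\label{eq:identity}
F_1\cdots F_s=\sum_{v_1,\dots,v_s}\ \sum_{\theta_2,\dots,\theta_s}
c_{v_1}\prod_{i=2}^s\frac{c_{v_i}}{m_i\theta_i^{N_i}}\cdot
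(v_1+\theta_2v_2+\dots+\theta_sv_s)^{[N]},
\end{equation}
where $v_i$ runs over $Y_i$ and $\theta_i$ runs over the $m_i$ solutions of
\[
\theta_i^{m_i}=\lambda(v_1)^{m_i-m_1}.
\]
The right side has the required number of terms, so the claim implies the lemma.

Fix nonnegative integers $a_1,\dots,a_s$ with sum $N$. The component of the right side of \eqref{eq:identity} in $\Sym^{a_1}V_1\otimes\dots\otimes\Sym^{a_s}V_s$ is
\[
\sum_{v_1\in Y_1}c_{v_1}v_1^{[a_1]}\prod_{i=2}^s
\biggl(\frac1{m_i}\sum_{\theta_i}\theta_i^{a_i-N_i}\biggr)
\biggl(\sum_{v_i\in Y_i}c_{v_i}v_i^{[a_i]}\biggr).
\]
The average over $\theta_i$ vanishes unless $a_i=N_i+k_im_i$ for an integer $k_i$, in which case it equals $\lambda(v_1)^{k_i(m_i-m_1)}$. If $k_i<0$, then the sum over $Y_i$ vanishes by periodicity. So we may assume that $k_i\geq0$ for all $i\geq2$. Put
\[
k=\sum_{i=2}^sk_i,\qquad b=\sum_{i=2}^sk_i(m_i-m_1).
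\]
Then $b\geq0$ because $m_1$ is the smallest period, and $a_1=N_1-km_1-b$. The part of the component that involves $V_1$ is
\[
\sum_{v\in Y_1}c_v\lambda(v)^bv^{[N_1-km_1-b]}
=\lambda^b\circ\sum_{v\in Y_1}c_vv^{[N_1-km_1]}.
\]
This vanishes if $k\geq1$. The only surviving component therefore has $a_i=N_i$ for all $i$, and it equals $F_1\cdots F_s$.
\end{proof}

From now on we use the notation of Theorem \ref{thm:main}. We write $V=V_1\oplus\dots\oplus V_s$, where $V_i$ is the reflection representation of $W_i$, and we number the factors so that $\rho=\rho_1$. We take the basic invariants of $W$ to be those of its factors.

\begin{corollary}
\label{cor:upper}
We have $r(f_W)\leq|W|/\rho$.
\end{corollary}
\begin{proof}
We have $f_W=f_{W_1}\cdots f_{W_s}$. By Lemma \ref{lem:orbit}, each $f_{W_i}$ has a decomposition of period $\rho_i$ with $|W_i|/\rho_i$ terms. Now apply Lemma \ref{lem:multiply}.
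\end{proof}

The next two lemmas will give the statements about sets computing the rank. For monomials, those statements are due to Buczy\'nska, Buczy\'nski and Teitler \cite{BBT13}.

\begin{lemma}
\label{lem:lift}
Let $X\subset\PP(V)$ be a nonempty finite set, and let $t$ be a form of positive degree that vanishes at no point of $X$. If $I_X+(t)=(h_1,\dots,h_{n-1},t)$ for some forms $h_j$, then $X$ is a complete intersection of degrees $\deg h_1,\dots,\deg h_{n-1}$.
\end{lemma}
\begin{proof}
After subtracting multiples of $t$, we may assume that $h_j\in I_X$. Since $t$ is a nonzerodivisor modulo $I_X$, we have $I_X\cap(t)=tI_X$. Hence $I_X=(h_1,\dots,h_{n-1})+tI_X$, and the graded Nakayama lemma gives $I_X=(h_1,\dots,h_{n-1})$.
\end{proof}

\begin{lemma}
\label{lem:unique}
Suppose that $F^\perp$ is a complete intersection of degrees $e_1,\dots,e_{n-1},m$. Let $\mathcal X$ be the collection of reduced complete intersections of degrees $e_1,\dots,e_{n-1}$ that are apolar to $F$, and assume $\mathcal X\neq\varnothing$. Then $\mathcal X$ has one element if $e_j<m$ for all $j$, and it is infinite otherwise.
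\end{lemma}
\begin{proof}
Let $X\in\mathcal X$, with $I_X=(h_1,\dots,h_{n-1})$ and $\deg h_j=e_j$. If $e_j<m$ for all $j$, then $I_X$ is contained in the ideal generated by the $n-1$ generators of $F^\perp$ of degree less than $m$. These two ideals have the same Hilbert function, so they are equal. Thus $X$ is unique.

Now suppose that $e_1\geq m$. The Hilbert series of $T/F^\perp$, in a variable $\tau$, is $1-\tau^m$ times that of $T/I_X$. So some form of degree $m$ lies in $F^\perp$ but not in $I_X$. Multiplying it by a power of a linear form that vanishes nowhere on $X$, we obtain $h\in(F^\perp)_{e_1}$ with $h\notin I_X$. For all but finitely many $\varepsilon\in\CC$, the ideal
\[
I_\varepsilon=(h_1+\varepsilon h,h_2,\dots,h_{n-1})\subset F^\perp
\]
defines a reduced complete intersection, since this is an open condition that holds for $\varepsilon=0$. If two such values of $\varepsilon$ gave the same ideal, then it would contain both $I_X$ and $h$. This is impossible, as it has the same Hilbert function as $I_X$.
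\end{proof}

\section{Theorem \ref{thm:main} in the regular case}
\label{sec:regular}

We split the lower bound according to whether the largest degree of $W_1$ is a regular number for $W_1$. This section treats the case in which it is. No assumption is made on the other factors.

\begin{proposition}
\label{prop:regular}
Theorem \ref{thm:main} holds if the largest degree of $W_1$ is regular for $W_1$.
\end{proposition}
\begin{proof}
Let $\delta$ be the largest degree of $W_1$, so that $\delta\leq\rho$. Put
\[
U=V_1,\qquad U'=V_2\oplus\dots\oplus V_s,\qquad F=f_{W_1},\qquad G=f_{W_2}\cdots f_{W_s}.
\]
By (R1), the ideal $F^\perp\subset\Sym U^*$ is generated in degrees at most $\delta$, so its forms of degree $\delta$ have no common zero in $\PP(U)$. Let $X$ compute the rank of $f_W$. Theorem \ref{thm:product} and Corollary \ref{cor:upper} give
\[
\frac{|W|}{\rho}\leq\frac{|W|}{\delta}\leq|X\smallsetminus\PP(U')|\leq|X|\leq\frac{|W|}{\rho}.
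\]
Hence $r(f_W)=|W|/\rho$, we have $\rho=\delta$, and $X$ is disjoint from $\PP(U')$.

Let $g$ be a basic invariant of $W_1$ of degree $\rho$, and let $t\in(F^\perp)_\rho$ be general. Then $t$ vanishes nowhere on $X$. Modulo the other basic invariants of $W$, it is a nonzero scalar multiple of $g$, so it can replace $g$ as a generator of $f_W^\perp$. Since $\rho|X|=\ell(f_W)$, Lemma \ref{lem:bezout} gives $I_X+(t)=f_W^\perp$. By Lemma \ref{lem:lift}, the set $X$ is a complete intersection of the stated degrees. Conversely, a reduced apolar complete intersection of these degrees has $|W|/\rho$ points, so it computes the rank. Lemma \ref{lem:unique} now gives the last assertion of the theorem.
\end{proof}

\section{Completing the proof of Theorem \ref{thm:main}}
\label{sec:completing}

It remains to treat the case in which the largest degree of $W_1$ is not regular. As recorded in \cite[Section 1.3]{TW15}, the Shephard--Todd classification then shows that $W_1$ is either $G_{15}$ or a group $G(de,e,k)$ with $d,e,k\geq2$. These groups have the following property in common.

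\begin{lemma}
\label{lem:square}
Let $W_1$ be $G_{15}$ or $G(de,e,k)$ with $d,e,k\geq2$. Then $W_1$ has a basic invariant which has a repeated factor and whose degree is a regular number for $W_1$.
\end{lemma}
\begin{proof}
We use that two vectors lie in the same orbit when all basic invariants agree on them.

As basic invariants of $G(de,e,k)$ we may take the first $k-1$ elementary symmetric functions of $x_1^{de},\dots,x_k^{de}$, together with $(x_1\cdots x_k)^d$. The last of these has a repeated factor, since $d\geq2$. Let $\eta$ be a primitive $(kde)$-th root of unity, and let $v=(1,\eta,\dots,\eta^{k-1})$. The $(de)$-th powers of the coordinates of $v$ are the $k$ distinct $k$-th roots of unity. So $v$ is regular, and the first $k-1$ invariants vanish on the line through $v$. It follows that $v$ and $e^{2\pi i/(kd)}v$ have the same invariants. Hence $kd$ is regular.

The group $G_{15}$ acts on $\CC^2$ and has basic invariants $g$ and $g'$ of degrees $12$ and $24$. Both are unchanged by the scalar $e^{2\pi i/12}$, so $12$ is regular. Let $v\neq0$ be a zero of $g$. Then $v$ and $e^{2\pi i/24}v$ have the same invariants. Since $24$ is not regular, $v$ spans the reflecting line of some reflection $\sigma$. Let $\alpha$ be an equation of this line, so that $\alpha$ divides $g$. Now $\sigma$ fixes $g$ and multiplies $\alpha$ by a scalar other than $1$. So it multiplies $g/\alpha$ by a scalar other than $1$, which forces $g/\alpha$ to vanish at the fixed vector $v$. Thus $\alpha^2$ divides $g$.
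\end{proof}

A repeated factor gives a second way to discard points. The argument is that of \cite{CCG12}; versions for complete intersections appear in \cite{BT16,CCCGW18}. We include it because we also need the case of equality.

\begin{lemma}
\label{lem:colon}
Suppose that $F^\perp=(h_1,\dots,h_{n-1},u^2h)$ is a complete intersection, where $u$ has positive degree. Let $M=\prod_j\deg h_j$. Then every finite set $X$ apolar to $F$ has $|X|\geq M$. If equality holds, then $X$ is a complete intersection of degrees $\deg h_1,\dots,\deg h_{n-1}$.
\end{lemma}
\begin{proof}
Let $X'\subset X$ be the set of points at which $u$ does not vanish. Since $X$ is reduced, $I_{X'}=I_X:u$. Since $u$ is a nonzerodivisor modulo $(h_1,\dots,h_{n-1})$, we get
\[
I_{X'}\subset F^\perp:u=(h_1,\dots,h_{n-1},uh).
\]
Therefore
\begin{equation}
\label{eq:inclusion}
I_{X'}+(u)\subset(h_1,\dots,h_{n-1},u).
\end{equation}
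The left side has colength $|X'|\deg u$ by Lemma \ref{lem:bezout}, and the right side has colength $M\deg u$. So $|X|\geq|X'|\geq M$. If $|X|=M$, then $X=X'$ and \eqref{eq:inclusion} is an equality, so Lemma \ref{lem:lift} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:regular}, we may assume that the largest degree of $W_1$ is not regular. Let $\delta$ be the degree of the invariant provided by Lemma \ref{lem:square}. Since $\delta$ is regular for $W_1$, we have $\delta\leq\rho$. By (R1), Lemma \ref{lem:colon} applies to $f_W$ with $M=|W|/\delta$. Together with Corollary \ref{cor:upper}, it gives
\[
\frac{|W|}{\rho}\leq\frac{|W|}{\delta}\leq r(f_W)\leq\frac{|W|}{\rho}.
\]
So $\rho=\delta$ and $r(f_W)=|W|/\rho$. By the case of equality in Lemma \ref{lem:colon}, the sets computing the rank are exactly the reduced apolar complete intersections of the stated degrees. Lemma \ref{lem:unique} finishes the proof.
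\end{proof}

Finally, the same argument allows arbitrary binary forms among the factors.

\begin{corollary}
\label{cor:binary}
Let $F_1,\dots,F_s$ be nonzero forms of positive degree in separate variables. Suppose that each $F_i$ is a binary form or the fundamental skew invariant of an irreducible reflection group. Then
\[
r(F_1\cdots F_s)=\max_i\ r(F_i)\prod_{j\neq i}\ell(F_j).
\]
\end{corollary}
\begin{proof}
Put $m_i=\ell(F_i)/r(F_i)$. We claim that each $F_i$ has the following three properties.
\begin{enumerate}
\item[(i)] The ideal $F_i^\perp$ is a complete intersection.
\item[(ii)] $F_i$ has a decomposition of period $m_i$ with $r(F_i)$ terms.
\item[(iii)] Either $F_i^\perp$ is generated in degrees at most $m_i$, or it has a minimal generator of degree $m_i$ with a repeated factor.
\end{enumerate}
For skew invariants these were proved above. Suppose that $F_i$ is binary. By Sylvester's theorem \cite{IK99,CS11}, we have $F_i^\perp=(g,t)$ with $g$ and $t$ coprime, where $g$ is squarefree of degree $r(F_i)$, and either $\deg g\leq\deg t$ or $t$ has a repeated factor. Then $\deg t=m_i$, which gives (i) and (iii). Represent the zeros of $g$ by vectors $v$ with $t(v)=1$, and write $F_i=\sum c_vv^{[N_i]}$. For $k\geq1$ we have
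\[
\sum c_vv^{[N_i-km_i]}=t^k\circ F_i=0,
\]
which gives (ii).

Number the forms so that $m_1$ is smallest. The asserted value is then $\prod_j\ell(F_j)/m_1$. It is an upper bound by (ii) and Lemma \ref{lem:multiply}. It is a lower bound by Theorem \ref{thm:product} or Lemma \ref{lem:colon}, according to which alternative in (iii) holds for $F_1$.
\end{proof}

\end{document}
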